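\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\Mod}{\mathfrak M^c_{+,0}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title[Crepant Fillings and Positive Sasakian Structures]
{Crepant Fillings, Positive Sasakian Structures, and Reeb Orbits of Low Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer, Macarini and van Koert proved that each connected sum $k(S^2\times S^3)$
carries infinitely many inequivalent contact structures of positive Sasaki type
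with $c_1=0$, so that its moduli space of positive Sasaki classes has infinitely
many components. We give a proof that uses no equivariant theory and computes no
contact invariant. Ordinary Floer homology bounds the Euler characteristic of a
toric crepant filling by the number of closed Reeb orbits of low index, and the
pigeonhole principle does the rest. We also give a short proof of the companion
theorems on rational homology $5$-spheres and in dimension $4n+1$, based on a
closed formula for the mean Euler characteristic of a Brieskorn link.
\end{abstract}

\maketitle

\section{Introduction}

The contact structure underlying a Sasakian structure does not change under
deformation, so contact topology can separate components of Sasakian moduli
spaces. Ustilovsky's contact structures on spheres \cite{Us} are an early
example. Boyer, Macarini and van Koert \cite{BMvK} carried this out on many other
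manifolds by means of $S^1$-equivariant symplectic homology. The aim of this note
is to reprove their main theorem with lighter tools.

Let $\Mod(M)$ be the moduli space of positive Sasaki classes on $M$ whose contact
bundle $\D$ has $c_1(\D)=0$; the definition is recalled in Section
\ref{sec:moduli}. We write $k(S^2\times S^3)$ for the connected sum of $k$ copies
of $S^2\times S^3$.

\begin{theorem}[\cite{BMvK}]\label{thm:main}
Let $k\ge1$ and $M=k(S^2\times S^3)$. Then $|\pi_0(\Mod(M))|=\aleph_0$. Every
component determines a contact structure up to contactomorphism, and there are
infinitely many components whose contact structures are pairwise inequivalent.
In particular $M$ has infinitely many inequivalent contact structures of positive
Sasaki type with $c_1=0$.
\end{theorem}

In \cite{BMvK} the components are said to belong to distinct contact structures.
There, as here, this is proved for the infinite family of components that is
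constructed. Neither paper decides whether two arbitrary components can share a
contact structure.

Our proof rests on an invariant whose definition needs no Floer theory. For a
closed simply connected contact $5$-manifold with $c_1(\D)=0$ put
\[
\nu(M,\D)=\min_\alpha\ \#\{\text{closed Reeb orbits $\gamma$ of $\alpha$ with }
|\mu(\gamma)|\le4\}.
\]
Here $\alpha$ runs over the nondegenerate contact forms for $\D$, $\mu$ is the
Conley--Zehnder index, and multiple covers count as separate orbits. Suitable
lattice polygons $P$ with $k+3$ vertices define positive Sasakian structures on
$k(S^2\times S^3)$, and we show that their contact structures satisfy
\begin{equation}\label{eq:key}
2\Area(P)\ \le\ \nu(M_P,\D_P)\ <\ \infty .
\end{equation}
The area is unbounded, so $\nu$ takes infinitely many values.

The earlier proofs all compute a homological invariant. In \cite{BMvK} it is the
mean Euler characteristic of equivariant symplectic homology, obtained from the
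Morse--Bott spectral sequence and index formulae of \cite{KvK}. Abreu and Macarini
\cite{AM} compute the same invariant for the toric examples of Cho, Futaki and Ono
\cite{CFO}, using the equivariant theory of non-exact fillings, a formula for mean
indices and a resonance identity. Uebele \cite{Ue} (for $k=1$) and Evans and
Lekili \cite{EL} compute non-equivariant groups of Milnor fibres, by a Morse--Bott
analysis and by mirror symmetry respectively.

The ingredients of \eqref{eq:key} are known. The toric examples are of the kind
used in \cite{CFO,AM}, and the fillings are the resolutions of van Coevering
\cite{vC10}. The vanishing argument of Proposition \ref{prop:vanish} is Ritter's
\cite{Ri}. McLean and Ritter \cite{MR} used it to recover the cohomology of a
crepant resolution from Reeb orbits, and Abreu, Macarini and Moreira \cite{AMM}
did so in the toric case; this is the work closest to ours. Those papers obtain
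equalities, for which they pass to the equivariant theory. Our observation is that
an inequality suffices for Theorem \ref{thm:main}. The Borel construction,
orientations, bad orbits, spectral sequences and exact index formulae then all
drop out.

Two companion results are proved in \cite{BMvK}. Let $M_j$ be Smale's simply
connected spin $5$-manifold with $H_2=\Z_j\oplus\Z_j$, let $lM_j$ be the connected
sum of $l$ copies of it, and let $\Sigma^{4n+1}$ generate $bP_{4n+2}$.

\begin{theorem}[\cite{BMvK}]\label{thm:qhs}
The conclusions of Theorem \ref{thm:main} hold for $M_2$, $M_3$, $M_5$, $2M_3$ and
$4M_2$.
\end{theorem}

\begin{theorem}[\cite{BMvK}]\label{thm:high}
For $n\ge2$ they also hold for $S^{2n}\times S^{2n+1}$, for
$(S^{2n}\times S^{2n+1})\#\Sigma^{4n+1}$, and for the unit tangent bundle of
$S^{2n+1}$.
\end{theorem}

For these two we do not know how to avoid the equivariant theory. In Section
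\ref{sec:bp} we keep the examples and the invariant of \cite{BMvK} and simplify
the computation. That section is not used for Theorem \ref{thm:main}, whose proof
is in Sections \ref{sec:toric} and \ref{sec:floer}. We do not treat the computer
enumerations of Sasaki--Einstein metrics in \cite{BMvK}.

\section{Components of the Moduli Space of Sasaki Classes}\label{sec:moduli}

Let $M$ be closed and simply connected, and give the set of Sasakian structures on
$M$ the $C^\infty$ topology. Two structures lie in the same \emph{Sasaki class} if
they have the same Reeb field, the same transverse holomorphic structure and the
same complex structure on the cone. Their contact forms are then $\eta$ and
$\eta+d^c_B\phi$ for a basic function $\phi$. A structure is \emph{positive} if
its basic first Chern class contains a positive $(1,1)$-form. The space $\Mod(M)$
is the quotient of the space of positive structures with $c_1(\D)=0$ by Sasaki
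classes and by diffeomorphisms.

\begin{lemma}\label{lem:gray}
The contactomorphism type is constant on each component of $\Mod(M)$.
\end{lemma}

\begin{proof}
Two $C^1$-close contact forms are joined by a segment of contact forms, and so are
the forms of two structures in one Sasaki class. By Gray's theorem the
contactomorphism type descends to a locally constant function on $\Mod(M)$.
\end{proof}

The upper bound in the equality $|\pi_0|=\aleph_0$ is left implicit in
\cite{BMvK}. We supply it for completeness; nothing else depends on it.

\begin{lemma}\label{lem:count}
The space $\Mod(M)$ has at most countably many components.
\end{lemma}

\begin{proof}
Being positive with $c_1(\D)=0$ is an open condition. Indeed, if $c_1(\D)=0$, then
the basic first Chern class is $a[d\eta]_B$, where $a$ is a positive multiple of
the mean transverse scalar curvature and so varies continuously.

Take such a structure, move its Reeb field slightly within the Lie algebra of the
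torus that it generates, and rescale. This joins it to one whose Reeb flow is a
circle action. The cone is then equivariantly biholomorphic to $X\setminus\{0\}$,
where $X\subset\C^N$ is an affine variety invariant under a $\C^*$-action with
positive integer weights \cite[\S3.1]{vC11}. So every component contains the class
of the weighted Sasakian structure on some link $X\cap S^{2N-1}$.

There are countably many choices of weights and Hilbert function. For each choice
the invariant subschemes of $\C^N$ form a flat family over a projective scheme
\cite{HS}. The locus where $X\setminus\{0\}$ is smooth is open, and is a finite
union of connected smooth varieties $B$. Over each $B$ the links form a smooth
fibre bundle. If the fibre is diffeomorphic to $M$, we get a continuous map from
$B$ to the moduli space of all Sasaki classes on $M$. The preimage of $\Mod(M)$ is
open in $B$, so it has countably many components. Every component of $\Mod(M)$
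contains the image of one of these countably many connected sets.
\end{proof}

It therefore suffices, for each of the three theorems, to find infinitely many
inequivalent contact structures of positive Sasaki type with $c_1=0$.

\section{Toric Contact Manifolds and Their Crepant Fillings}\label{sec:toric}

Let $P\subset\R^2$ be a convex lattice polygon with $k+3$ vertices such that
\begin{enumerate}
\item[(i)] the vertices are the only lattice points on $\partial P$;
\item[(ii)] some three vertices span a triangle of area $1/2$;
\item[(iii)] $P$ has an interior lattice point.
\end{enumerate}
Write $\hat v=(v,1)\in\Z^3$ for $v\in\Z^2$, and $\T=\R^3/\Z^3$.

\subsection{Delzant's construction}
Let $A\subset P\cap\Z^2$ contain the vertices, and let $\epsilon_v$, $v\in A$, be
real numbers. Let $G$ be the kernel of the map $\R^A/\Z^A\to\T$ that sends
$\theta$ to $\sum\theta_v\hat v$. Put
\begin{align*}
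Q&=\{y\in\R^3:\langle y,\hat v\rangle\ge\epsilon_v\text{ for all }v\in A\},\\
X_Q&=\{(y,z)\in\R^3\times\C^A:\pi|z_v|^2=\langle y,\hat v\rangle-\epsilon_v
\text{ for all }v\in A\}/G .
\end{align*}
This is a K\"ahler quotient of $\C^A$, on which $\T$ acts with moment map $y$ and
image $Q$. It is smooth over each point of $Q$ at which the vectors $\hat v$ with
$\langle y,\hat v\rangle=\epsilon_v$ are part of a basis of $\Z^3$.

Every $\hat v$ has last coordinate $1$, so $G$ preserves $\bigwedge_v dz_v$.
Contracting this form with a basis of the Lie algebra of $G$ gives a nowhere
vanishing holomorphic $3$-form $\Omega$ on the smooth part of $X_Q$. Hence
$c_1=0$ there, and
\begin{equation}\label{eq:weight}
\exp(\xi)^*\Omega=e^{2\pi i\xi_3}\,\Omega\qquad\text{for }\xi\in\R^3 .
\end{equation}

We need only one fact about indices. Let $\Phi(t)\in U(r)$, $0\le t\le T$, start
at the identity and have $\det\Phi(t)=e^{2\pi it}$, and suppose that $1$ is not an
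eigenvalue of $\Phi(T)$. Then
\begin{equation}\label{eq:index}
|\mu(\Phi)-2T|\le r .
\end{equation}
Indeed $\mu(\Phi)=\sum_j(2\lfloor\theta_j\rfloor+1)$, where the eigenvalues turn
through the angles $2\pi\theta_j$, and $\sum_j\theta_j=T$. We apply this in
unitary frames on which the given volume form is real and positive. Such frames
extend over capping discs.

\subsection{The contact manifold}
First let $A$ be the set of vertices and let all $\epsilon_v=0$. Then $Q$ is a
cone $C$. By (i), $X_C$ is smooth away from its apex, and there it is the
symplectization of a closed contact $5$-manifold $(M_P,\D_P)$ \cite{Le03}.

Fix $\xi=(\xi_1,\xi_2,1)$ with rationally independent coordinates and with
$(\xi_1,\xi_2)$ in the interior of $P$. The level set
$\{\langle y,\xi\rangle=1\}$ gives a $\T$-invariant contact form $\eta$ with Reeb
flow $\exp(t\xi)$. It is the contact form of a positive Sasakian structure
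\cite[Theorem 1.2 and \S3]{CFO}, and $c_1(\D_P)=0$.

By \cite{Le04}, $\pi_1(M_P)$ is the quotient of $\Z^3$ by the span of the
$\hat v$, and $\pi_2(M_P)\cong\Z^k$. So $M_P$ is simply connected by (ii). It is
spin because $c_1(\D_P)=0$. Smale's classification \cite{Sm} now gives
\[
M_P\cong k(S^2\times S^3).
\]

\begin{lemma}\label{lem:finite}
$\nu(M_P,\D_P)<\infty$.
\end{lemma}

\begin{proof}
The Reeb flow of $\eta$ is dense in $\T$. Its closed orbits are therefore the
covers of the one-dimensional $\T$-orbits, of which there is one for each edge of
$C$. They are nondegenerate: $\exp(T\xi)$ is an isometry, so its fixed set is a
manifold whose tangent spaces are the fixed subspaces of the derivative, and for
$T>0$ this manifold is a finite union of circles.

Contracting $\Omega$ with the Liouville field gives a complex volume form on
$\D_P$ that again satisfies \eqref{eq:weight}. By \eqref{eq:index}, an orbit of
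period $T$ has $|\mu-2T|\le2$. So $|\mu|\le4$ forces $T\le3$, and there are only
finitely many such orbits.
\end{proof}

\subsection{The filling}

\begin{lemma}\label{lem:fill}
For $A=P\cap\Z^2$ and suitable $\epsilon_v$, the space $X_Q$ is smooth, simply
connected and has exactly $2\Area(P)$ fixed points of $\T$. Outside compact sets
it is equivariantly symplectomorphic to $X_C$, by a map that preserves $y$.
\end{lemma}

\begin{proof}
Start from the function $\psi=0$ on $P$ and take the interior lattice points one
at a time. At each step replace $\psi$ by the least concave function that is at
least $\psi$ and exceeds it by a given small amount at the chosen point. The
domains of linearity that contain the point are coned off from it, and the others
do not change. After the first step all these domains are triangles. After the
last step every lattice point is a vertex of the triangulation, so every triangle
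has area $1/2$. Put $\epsilon_v=\psi(v)$, which is $0$ at the vertices of $P$.

A point $y\in Q$ is an affine function $x\mapsto\langle y,(x,1)\rangle$ that
dominates $\psi$. It agrees with $\psi$ along a face of the triangulation, or
nowhere. The corresponding vectors $\hat v$ are part of a basis of $\Z^3$, so
$X_Q$ is smooth. The fixed points correspond to the triangles, and there are
$2\Area(P)$ of these. The toric chart at a fixed point is a copy of $\C^3$ whose
complement is a divisor, so $X_Q$ is simply connected.

There is $c>0$ with $\langle y,\hat v\rangle\ge c|y|$ for all $y\in C$ and all
interior $v$. For large $|y|$ the coordinates $z_v$ with $v$ interior are thus
nonzero. Since the vertices already give vectors $\hat v$ that span $\R^3$, we can
use $G$ to make these coordinates real and positive. What remains is the quotient
that defines $X_C$.
\end{proof}

For large $R$, the set $W_P=\{\langle y,\xi\rangle\le R\}\subset X_Q$ is therefore
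a convex symplectic filling of $(M_P,\D_P)$, with completion $X_Q$ and $c_1=0$.
Its Euler characteristic equals that of the fixed set of $\T$, so
\begin{equation}\label{eq:euler}
\chi(W_P)=2\Area(P).
\end{equation}

\section{Symplectic Homology and Reeb Orbits of Low Index}\label{sec:floer}

\subsection{Two standard properties}
Let $W$ be a compact symplectic $6$-manifold with convex boundary $(M,\D)$ and
$c_1(W)=0$, and let $W$ and $M$ be simply connected. Each positive contact form
$\alpha$ for $\D$ identifies the end of the completion of $W$ with
$([r_0,\infty)\times M,d(r\alpha))$. Coefficients are in the Novikov field
$\mathbb K$ over $\Z_2$. We use the following properties of symplectic homology.
They go back to \cite{Vi,CFHW}; for non-exact $W$ see \cite{Ri} and
\cite[Appendix D]{MR}.

\begin{enumerate}
\item[(SH1)] Let $H$ be a Hamiltonian with nondegenerate $1$-periodic orbits that
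equals $\tau r$ at infinity, where $\tau>0$ is not a period of $\alpha$. Then
$HF_*(H)$ is the homology of a complex that has these orbits as a basis, graded by
the Conley--Zehnder index. The direct limit $SH_*(W)$ of these groups as
$\tau\to\infty$ does not depend on the Hamiltonians or on $\alpha$.
\item[(SH2)] If $\alpha$ is nondegenerate, there are exact sequences
\[
SH^+_{j+1}(W)\longrightarrow H^{3-j}(W;\mathbb K)\longrightarrow SH_j(W).
\]
Here $SH^+_*(W)$ is a direct limit of homologies of complexes to which each closed
Reeb orbit $\gamma$ contributes at most one generator of degree $\mu(\gamma)$ and
one of degree $\mu(\gamma)+1$, and which have no other generators.
\end{enumerate}
The second property expresses the fact that the constant orbits of a Hamiltonian
which is small on $W$ span a subcomplex.

\subsection{The lower bound}

\begin{proposition}\label{prop:vanish}
$SH_*(W_P)=0$.
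\end{proposition}

\begin{proof}
Apply (SH1) to the form $\eta$ and to $H_\tau=\tau\langle y,\xi\rangle$, whose
flow is $\exp(t\tau\xi)$. For all but countably many $\tau$, the element
$\exp(\tau\xi)$ generates a dense subgroup of $\T$. Then $\tau$ is not a period of
$\eta$, and the $1$-periodic orbits of $H_\tau$ are the fixed points of $\T$. They
are isolated fixed points of an isometry, and so nondegenerate. By
\eqref{eq:weight} and \eqref{eq:index}, their indices have absolute value at least
$2\tau-3$. In any given degree the Floer complex of $H_\tau$ is thus zero for
large $\tau$.
\end{proof}

\begin{proposition}\label{prop:lower}
$\nu(M_P,\D_P)\ge2\Area(P)$.
\end{proposition}

\begin{proof}
Let $\alpha$ be any nondegenerate contact form for $\D_P$. Replacing $\alpha$ by
$-\alpha$ does not change the count that defines $\nu$, so we may take $\alpha$
positive. Let $n_j$ be the number of its closed orbits of index $j$. By (SH2) and
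Proposition \ref{prop:vanish},
\[
b_{3-j}(W_P)\le\dim SH^+_{j+1}(W_P)\le n_{j+1}+n_j .
\]
Take $j=3,1,-1$ and use \eqref{eq:euler} and $b_6(W_P)=0$. This gives
\[
2\Area(P)\le b_0+b_2+b_4\le n_4+n_3+n_2+n_1+n_0+n_{-1}.\qedhere
\]
\end{proof}

\subsection{The connected sums $k(S^2\times S^3)$}
Fix $k\ge1$ and put $c=k(k+1)/2$. For $m>c$ with $m-c\equiv1\pmod k$, let $P_m$
have the $k+3$ vertices
\[
\big(j,\tfrac12j(j-1)\big)\quad(0\le j\le k+1)\qquad\text{and}\qquad(1,m).
\]
Its successive edge vectors are
\[
(1,0),\ (1,1),\ \dots,\ (1,k),\ (-k,m-c),\ (-1,-m).
\]
They are primitive and turn once counterclockwise, so $P_m$ is convex and (i)
holds. The first three vertices give (ii), and the point $(1,1)$ gives (iii).
Finally, $P_m$ contains the triangle with vertices $(0,0),(1,0),(1,m)$, so
$2\Area(P_m)\ge m$.

By Lemma \ref{lem:finite} and Proposition \ref{prop:lower},
\[
m\le\nu(M_{P_m},\D_{P_m})<\infty .
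\]
So these contact structures on $k(S^2\times S^3)$ fall into infinitely many
contactomorphism classes. All of them are of positive Sasaki type with $c_1=0$.
Together with Lemmas \ref{lem:gray} and \ref{lem:count}, this establishes Theorem
\ref{thm:main}.

\section{A Closed Formula for Brieskorn Links}\label{sec:bp}

Let $s\ge3$ be odd, and let $\mathbf a=(a_0,\dots,a_s)$ consist of integers
$a_j\ge2$ with $\kappa=\sum1/a_j-1>0$. Put $f=\sum z_j^{a_j}$ and
$L=L(\mathbf a)=f^{-1}(0)\cap S^{2s+1}$. This link is simply connected. It has a
positive Sasakian structure with $c_1(\D)=0$ \cite[Chapter 9]{BG08}, whose contact
form $\eta$ has the Reeb flow $\phi_t(z)=(e^{2\pi it/a_j}z_j)_j$. The Milnor fibre
is a simply connected Liouville filling with $c_1=0$.

For $I\subset\{0,\dots,s\}$ let $a_I=\prod_{j\in I}a_j$ and
$\ell_I=\lcm_{j\in I}a_j$.

\begin{proposition}\label{prop:formula}
The number
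\[
\chi_m(\mathbf a)=\frac1{2\kappa}\sum_{|I|\ge2}(-1)^{|I|}\frac{a_I}{\ell_I^{\,2}}
\]
depends only on the contactomorphism type of $L(\mathbf a)$.
\end{proposition}

This number is the mean Euler characteristic used in \cite{KvK,BMvK}, and the
perturbation below is that of Bourgeois \cite{Bo}. For pairwise coprime exponents
there is an explicit formula in \cite{FSvK}. The simplification is to sort orbits
by which coordinates vanish. This removes the frequency functions, the
Robbin--Salamon index formulae and the Milnor--Orlik formula from the computation.

We need one more general fact. A closed orbit is \emph{good} if its index has the
same parity as that of the underlying simple orbit.
\begin{enumerate}
\item[(SH3)] Let $W$ be a Liouville domain with $c_1(W)=0$, and let $W$ and
$\partial W$ be simply connected. There is a graded $\Q$-vector space
$SH^{+,S^1}_*(W)$ which, for every positive nondegenerate contact form on
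$\partial W$, is the homology of a complex with the good orbits as a basis, graded
by $\mu$. See \cite[Proposition 3.3]{GG} and \cite[Theorem 1.2]{Gu}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:formula}]
Let $W$ be any filling of $L$ as in (SH3), and put
$\beta_j=\dim SH^{+,S^1}_j(W)$. We show that
\begin{equation}\label{eq:mean}
\sum_{j\le N}(-1)^j\beta_j=N\chi_m(\mathbf a)+O(1)\qquad\text{as }N\to\infty .
\end{equation}
This is enough, since contactomorphic links have a common filling. (A
contactomorphism that reverses coorientations can be composed with complex
conjugation.) Fix a large $N$. The constants below do not depend on it.

\smallskip\noindent\emph{Step 1: index and period.}
The space $\D_z$ is the Hermitian complement of $z$ and $\overline{\nabla f(z)}$.
So $\Omega_z=\det(z,\overline{\nabla f(z)},\,\cdot\,)$ is a complex volume form on
$\D$, and $\phi_t^*\Omega=e^{2\pi i\kappa t}\Omega$. Consider the phase
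$\frac1{2\pi}\arg\Omega^2$ on the bundle of Lagrangian subspaces of $\D$. Along
the linearized flow of $\eta$ it grows at the rate $2\kappa$. For a form $\alpha$
that is $C^2$-close enough to $\eta$, the rate is within $1/N$ of $2\kappa$. The
index of a closed orbit differs from the total change of phase by a bounded amount
\cite{RS}. Hence every nondegenerate orbit of $\alpha$ of period $t$ satisfies
\begin{equation}\label{eq:growth}
|\mu-2\kappa t|\le t/N+C_0 .
\end{equation}

\smallskip\noindent\emph{Step 2: the signed count of good orbits.}
Fix a $\phi$-invariant function $h$ whose critical set is a finite union of
nondegenerate circles \cite{Wa}. For a positive integer $T$ let $L_T$ be the fixed
set of $\phi_T$. The Reeb flow of $\eta/(1+\epsilon h)$ induces the Hamiltonian
flow of $\epsilon h$ on the orbifold $L/S^1$, and this flow has no nonconstant
closed orbits of bounded period when $\epsilon$ is small. So for small $\epsilon$,
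depending on $N$, the closed Reeb orbits of period at most $N/\kappa$ cover the
critical circles. They are labelled by pairs $(p,T)$, where $p\subset L_T$ is a
critical circle, and the period is $t=T/(1+\epsilon h(p))$.

The return map on $\D$ is $\Psi=d\phi_T\exp(\epsilon tJS)$, where $S$ is the
Hessian of $h$, and the two factors commute. Let $V=\ker(d\phi_T-1)$ be the normal
space of $p$ in $L_T$, and let $V^-\subset V$ be the negative space of $S$. For
small $\epsilon$, the determinant of $1-\Psi$ on $V$ has the sign of $\det S|_V$.
On $V^\perp$ it is close to $|\det_\C(1-d\phi_T)|^2>0$. So the orbit is
nondegenerate. Since $\D$ has even complex rank,
\[
(-1)^\mu=\operatorname{sign}\det(1-\Psi)=(-1)^{\dim V^-}.
\]

Let $g$ generate the stabilizer in $S^1$ of a point of $p$. The subspace of $V^-$
fixed by $g$ is the negative space of the underlying simple orbit, and its
codimension is even exactly when $\det g|_{V^-}=1$. So the orbit is good exactly
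when $g$ preserves the orientation of $V^-$.

Now apply Morse theory to $h$ on $L_T/S^1$. Passing $p$ attaches the quotient by
$g$ of a disc in $V^-$. This changes the Euler characteristic by
$(-1)^{\dim V^-}$ if $g$ preserves orientation, and by $0$ otherwise. Hence the
good orbits with a given $T$, counted with the signs $(-1)^\mu$, add up to
$\chi(L_T/S^1)$.

\smallskip\noindent\emph{Step 3: the strata.}
The points of $L$ whose nonzero coordinates are indexed by $I$ have minimal period
$\ell_I$, and they exist only for $|I|\ge2$. The map
$z\mapsto[z_j^{a_j}]_{j\in I}$ exhibits their quotient by $S^1$ as a covering of
degree $a_I/\ell_I$ of
\[
\Big\{[x]\in\C\mathbb P^{|I|-1}:\ \sum x_j=0,\ \text{all }x_j\ne0\Big\}.
\]
This is the complement of $|I|$ general hyperplanes in $\C\mathbb P^{|I|-2}$, and
has Euler characteristic $(-1)^{|I|}$. The Euler characteristic of complex
varieties is additive, so
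\[
\chi(L_T/S^1)=\sum_{|I|\ge2,\ \ell_I\mid T}(-1)^{|I|}\,a_I/\ell_I .
\]
The mean of this periodic function of $T$ is $2\kappa\,\chi_m(\mathbf a)$.

\smallskip\noindent\emph{Step 4: conclusion.}
Perturb $\eta/(1+\epsilon h)$ to a nondegenerate form $\alpha$. We take the
perturbation so small that \eqref{eq:growth} holds and that the description of
the short orbits in Step 2 persists. By \eqref{eq:growth} there is a constant
$C_1$ such that orbits of period below $N/2\kappa-C_1$ have index at most $N$,
while those of period above $N/2\kappa+C_1$ have index greater than $N+1$. By Step
2 the number of orbits in between is bounded. So the signed count of good orbits
of index at most $N$ is
\[
\sum_{T\le N/2\kappa}\chi(L_T/S^1)+O(1)=N\chi_m(\mathbf a)+O(1).
\]
By (SH3) this count differs from the left side of \eqref{eq:mean} by at most the
number of orbits of index $N+1$, which is bounded.
\end{proof}

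\subsection{Rational homology $5$-spheres}
Let $\mathbf a=(a_0,a_1,a_2,q)$, with $q$ in a fixed residue class modulo
$\lcm(a_0,a_1,a_2)$. The sum in Proposition \ref{prop:formula} is then $A-B/q$,
where
\[
A=\sum_{|I|\ge2}(-1)^{|I|}\frac{a_I}{\ell_I^{\,2}},\qquad
B=\sum_{|I|\ge1}(-1)^{|I|}\frac{a_I\gcd(q,\ell_I)^2}{\ell_I^{\,2}},
\]
and $I$ runs over subsets of $\{0,1,2\}$. The diffeomorphism types in the
following table are from \cite[Table B.4.1]{BG08}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
M&\mathbf a&q&A&B&\chi_m(\mathbf a)\\ \hline
M_2 &(2,3,3,q)&3\bmod 6  &5/6 &1  &(5q-6)/(2q+12)\\
M_3 &(2,3,4,q)&4\bmod 12 &7/12&1  &(7q-12)/(2q+24)\\
M_5 &(2,3,5,q)&6\bmod 30 &3/10&3/5&(9q-18)/(2q+60)\\
2M_3&(2,3,5,q)&10\bmod 30&3/10&5/3&(9q-50)/(2q+60)\\
4M_2&(2,3,5,q)&15\bmod 30&3/10&3  &(9q-90)/(2q+60)
\end{array}
\]
Each entry of the last column is strictly increasing in $q$. With Lemmas
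\ref{lem:gray} and \ref{lem:count}, this gives Theorem \ref{thm:qhs}.

\subsection{Dimension $4n+1$}
Let $\mathbf a=(2l,2,\dots,2)$, where the exponent $2$ is repeated $2n+1$ times.
By \cite{BG06} and \cite[\S9.5.2]{BG08}, the link is $S^{2n}\times S^{2n+1}$ for
$l\equiv0\pmod4$, its connected sum with $\Sigma^{4n+1}$ for $l\equiv2\pmod4$, and
the unit tangent bundle of $S^{2n+1}$ for odd $l$. By the binomial theorem, the
subsets with $0\notin I$ contribute $n$ to the sum in Proposition
\ref{prop:formula}, and those with $0\in I$ contribute $1/l$. Hence
\[
\chi_m(\mathbf a)=\frac{nl+1}{(2n-1)l+1}.
\]
For $n\ge2$ this is strictly decreasing in $l$, and Theorem \ref{thm:high}
follows in the same way.

\begin{remark}
For $\mathbf a=(2,2,p,q)$ all but two terms of the sum cancel, leaving
$1+\gcd(p,q)^2/pq$. This recovers the value $(pq+\gcd(p,q)^2)/(2(p+q))$ from which
Theorem \ref{thm:main} was deduced in \cite{BMvK}.
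\end{remark}

\end{document}
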